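\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ess}{\operatorname{ess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Fox--Milnor theorem for the generalized Alexander polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boden and Chrisman showed that the generalized Alexander polynomial $\De^0(s,t)$ is zero for every virtual knot concordant to an almost classical knot. We find the exact relation that concordance imposes on this polynomial. Two virtual knots are concordant to knots with a common polynomial if and only if their polynomials agree up to factors congruent to $1$ modulo $1-st$. The same holds for links, with two variables per component, and the obstruction applies to all topologically embedded annuli, locally flat or not. In particular, the vanishing theorem extends to links concordant to almost classical links. Factors congruent to $1$ can always be added by a concordance, but they cannot always be removed. For every multiple $P$ of $(1-s)(1-t)(1-st)$, we construct a concordance class whose polynomials are exactly the products $fP$ with $f\equiv 1$ modulo $1-st$.
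\end{abstract}

\maketitle

\section{Introduction} \label{S1}

The Alexander polynomials of concordant knots in $S^3$ agree up to factors of the form $f(t)f(t^{-1})$ with $f(1)=\pm1$. This theorem of Fox and Milnor \cite{FM} is sharp, since Terasaka \cite{Te} realized every such factor by a slice knot. On the other hand, the examples of Casson and Gordon \cite{CG} show that such a factor cannot always be removed by a concordance. We prove counterparts of all three statements for virtual knots.

The invariant in question is the \emph{generalized Alexander polynomial} $\De^0_K(s,t)$. It goes back to Jaeger, Kauffman, and Saleur \cite{JKS}, and it was developed for virtual links by Sawollek \cite{Sa} and by Silver and Williams \cite{SW01,SW03}. For knots it is divisible by $(1-s)(1-t)(1-st)$ \cite{SW03}, and it determines the writhe polynomial \cite{Me}. It vanishes on \emph{almost classical} links, which are those having a homologically trivial representative in a thickened surface \cite{SW06}.

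The writhe polynomial is a concordance invariant \cite{BCG,Ka18}. Boden and Chrisman \cite{BC} observed that $\De^0_K$ is not, but they proved that it vanishes whenever $K$ is smoothly concordant to an almost classical knot. Their statement for links assumes a concordance to a virtual boundary link. Chrisman \cite{Ch} then defined extended Milnor invariants, which vanish on the same knots and whose vanishing forces $\De^0_K=0$. These vanishing theorems do not say how a nonzero polynomial can change. Kreinbihl \cite{Kr} proved a Fox--Milnor theorem for the related polynomial of Carter, Silver, and Williams \cite{CSW}, but for a more restrictive relation than virtual concordance.

Our main result, Theorem \ref{thm-main}, shows that concordant virtual knots $K_0,K_1$ satisfy
\[
f\,\De^0_{K_0}=g\,\De^0_{K_1}\qquad\text{for some } f\equiv g\equiv 1 \pmod{1-st}.
\]
Conversely, any two knots satisfying this equation are concordant to knots with the same polynomial. Thus the equation contains all the concordance information that $\De^0$ carries. The theorem holds for links with any number of components, and the annuli of the concordance need only be topologically embedded. The main theorem of \cite{BC} is the case of smooth concordance to an almost classical knot.

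Every factor $f\equiv1$ can be added within a given concordance class. It is natural to expect that every such factor can also be removed, and Theorem \ref{thm-rigid} shows that this fails as badly as it can. For each multiple $P$ of $(1-s)(1-t)(1-st)$ there is a concordance class whose polynomials are exactly the products $fP$ with $f\equiv1$.

In \S\ref{S2} we fix conventions and outline the argument. In \S\ref{S3} we derive two obstructions from the homology of a concordance, and \S\ref{S4} begins with the constructions that match them. The main theorems are proved in \S\ref{sub-main} and applied in \S\ref{sub-app}. What remains open is described in \S\ref{sub-conc}.

\section{Preparations} \label{S2}

\subsection{Basic notions}
Links $L=K_1\cup\dots\cup K_\mu$ are oriented and ordered. We regard a virtual link as an equivalence class of virtual diagrams or Gauss codes \cite{Ka99}, or as a stable equivalence class of links in thickened surfaces $\Si\times I$ \cite{CKS}. Here $\Si$ is closed, connected and oriented. Put
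\[
\La=\ZZ[s_1^{\pm1},t_1^{\pm1},\dots,s_\mu^{\pm1},t_\mu^{\pm1}],\qquad J=(1-s_1t_1,\dots,1-s_\mu t_\mu),\qquad S=1+J,
\]
and $\La_n=\La/J^n$. The ring $\La_1$ is a Laurent polynomial ring in $\mu$ variables. The set $S$ is closed under multiplication, and the units of $\La$ that lie in $S$ are the monomials in the products $s_it_i$. In calculations we use
\[
x_i=s_i,\qquad y_i=t_i^{-1},\qquad \kappa_i=1-y_i/x_i,
\]
so that $J=(\kappa_1,\dots,\kappa_\mu)$. For knots we drop the subscripts.

Call an irreducible element of $\La$ \emph{inessential} if it becomes a unit in $\La_1$, or equivalently if a unit multiple of it lies in $S$. All irreducible factors of elements of $S$ are inessential. Hence each nonzero $P\in\La$ can be written as $P=f\cdot\ess(P)$, where $f\in S$ and $\ess(P)$ has no inessential factor. The \emph{essential part} $\ess(P)$ is unique up to units in $S$. We set $\ess(0)=0$. An equation $fP=gQ$ with $f,g\in S$ holds exactly when $P$ and $Q$ have the same essential part.

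\subsection{Generalized Alexander polynomial}
Let $D$ be a diagram of $L$, with at least one marked point on each component. The classical crossings and marked points cut $D$ into \emph{short arcs}. Consider a crossing where $K_j$ passes over $K_i$. Let $a_\ell,a_r$ be the short arcs of the understrand lying to the left and right of the overstrand. Let $b_\ell,b_r$ be the short arcs of the overstrand lying to the left and right of the understrand. The incoming short arcs are $b_\ell,a_r$ if the crossing is positive, and $b_r,a_\ell$ if it is negative.

Let $A_D$ be the $\La$-module generated by the short arcs, subject to
\begin{equation}\label{eq-rel}
b_\ell=x_i\,b_r,\qquad a_\ell=y_j\,a_r+(x_i-y_i)\,b_r
\end{equation}
at each crossing, and to the equality of the two short arcs at each marked point. These relations express every short arc in terms of the short arcs that enter its initial point. Let $T$ be the square matrix whose rows are these expressions. Then $1-T$ presents $A_D$.

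\begin{definition}
The \emph{generalized Alexander polynomial} of $D$ is $\De^0_D=(-1)^\mu\det(1-T)$.
\end{definition}

Adding marked points does not change this determinant. If we set all $s_i=s$ and $t_i=t$, then at a crossing of sign $\ep$ with incoming arcs $a$ (under) and $b$ (over), the outgoing arcs are
\begin{equation}\label{eq-two}
a'=t^{-\ep}a+(1-(st)^{-\ep})\,b,\qquad b'=s^{-\ep}b .
\end{equation}
Thus, once the marked points are suppressed, $T=\mathsf P^{-1}\mathsf M$ for the matrices $\mathsf M,\mathsf P$ of \cite[\S2.2]{BC}. Since $\det\mathsf P=(-1)^\mu$, we recover the usual polynomial $\det(\mathsf M-\mathsf P)$. Identifying only the $s_i$ gives, up to conventions, the multivariable polynomial $\De^0_L(s,t_1,\dots,t_\mu)$ of \cite{SW01}.

Remark \ref{rem-inv} shows that $\De^0_D$ depends only on $L$ up to units in $S$. We write $\De^0_L$ with this understanding. No other ambiguity, not even a sign, is allowed.

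\subsection{Concordance}
The smooth case of the next definition is due to Turaev \cite{Tu}. The name for the topological case follows Stallings \cite{St}.

\begin{definition}
Two $\mu$-component links $L_0\subset\Si_0\times I$ and $L_1\subset\Si_1\times I$ are \emph{$I$-equivalent} if there are a compact oriented $3$-manifold $W$ with $\partial W=-\Si_0\cup\Si_1$ and a union $Z\subset W\times I$ of $\mu$ disjoint, oriented, topologically embedded annuli such that
\[
Z\cap\partial(W\times I)=\partial Z=-L_0\cup L_1,
\]
with the $i$-th annulus joining the $i$-th components. They are \emph{concordant} if $Z$ can be chosen smooth.
\end{definition}

An $I$-equivalence need not be locally flat. Stably equivalent links are concordant, so both relations pass to virtual links. A sequence of generalized Reidemeister moves, births, deaths and saddles that traces out one annulus per component gives a concordance \cite{CKS}.

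\begin{example}
The knots $3.2$ and $5.343$ are shown to be concordant in \cite[\S2.4]{BC}. From the Gauss code {\tt O1-O2+U1-O3-U2+U3-} and \eqref{eq-two} one finds
\[
\De^0_{3.2}=(1+s-st)(1+t-st)+st-2=-(1-s)(1-t)(1-st).
\]
Up to a unit, the polynomial given in \cite{BC} for $5.343$ is this one times $s^2t+st-s$, which lies in $S$. (The value printed there for $3.2$ has a further factor $t+1$. This appears to be a misprint, since it would also contradict the concordance invariance of the writhe polynomial.)
\end{example}

\subsection{Sketch of the proof}
A loop in the complement $X$ of a link in $\Si\times I$ has two linking numbers with each component. They define a coefficient system $\La$, and $\De^0_L$ is the order of $H_1(X,\Si\times1;\La)$. Modulo $J$ the coefficients extend across the link, so the homology of this pair is that of the link itself. It follows that a concordance induces a chain equivalence modulo every power of $J$. Comparing determinants gives the necessary condition. For the converse, we attach bands that multiply the polynomial by a given element of $S$.

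To show that a factor cannot be removed, we project a knot to $\Si\times0$ and $\Si\times1$ and take the equivariant linking number of the two resulting curves. This rational function is a concordance invariant, and its denominator divides $\De^0_K$. We then construct knots for which no inessential factor cancels from the denominator.

\section{The homology of a concordance} \label{S3}

The use of homology relative to $\Si\times1$ comes from \cite{CSW,Kr}, and Chrisman, Davis, and Poudel \cite{CDP} have obtained $\De^0$ as a specialization of the polynomial of \cite{CSW} on a suitable surface. The strategy of lifting a homology equivalence to larger coefficient rings is familiar from \cite{St,Kaw}. We need to keep track of the normalization, so we give the details.

\subsection{Two linking numbers}
We use the Thom isomorphism in the following form \cite[VIII.11]{Do}. Suppose an oriented topological manifold $N$ is embedded as a closed subset of codimension two in an oriented manifold $V$, both without boundary. Then $H_{k+2}(V,V\sm N)\cong H_k(N)$, naturally with respect to open subsets and orientation-preserving homeomorphisms. This isomorphism combines Alexander duality in $V$ with Poincar\'e duality in $N$, and it does not require local flatness.

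Let $(M,N)$ be either $(\Si,L)$ or $(W,Z)$. Put $Y=(M\times I)\sm N$, $M^-=M\times0$ and $M^+=M\times1$. We write $X$ for $Y$ in the first case and $E$ in the second. Attach open collars to the boundary, extending $N$ as a product. Since $(M\times I,M^\pm)$ is acyclic, we obtain
\begin{equation}\label{eq-thom}
H_k(Y,M^\pm)\cong H_{k+1}(M\times I,Y)\cong H_{k-1}(N).
\end{equation}
By naturality on the collars, these isomorphisms commute with the inclusions of $X_j$ in $E$ and of $L_j$ in $Z$.

In particular, $H_1(Y,M^\pm)$ is free abelian on the meridians. Orient the $i$-th meridian so that it passes beneath $K_i$ from left to right. If a loop has coordinates $n_i^\pm$ in $H_1(Y,M^\pm)$, give it the monodromy $\prod_i x_i^{-n_i^-}y_i^{n_i^+}$. This defines a coefficient system $\La$ on $Y$, and the system on $E$ restricts to those on $X_0$ and $X_1$. Homology with these coefficients is the integral homology of a cover whose deck group is the group of monomials.

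On $X$ there is a concrete description. The system is trivialized away from $D\times I$. The coefficient of a path is multiplied by $x_i$ when the path passes above $K_i$ from left to right, and by $y_i$ when it passes beneath $K_i$ from left to right.

The $i$-th meridian has monodromy $y_i/x_i$, which is $1$ in $\La_1$. The map $H_1(Y)\to H_1(M\times I)$ is onto, and its kernel is generated by the meridians. Hence the system $\La_1$ extends over $M\times I$. Applying the Thom isomorphism in the corresponding cover shows that \eqref{eq-thom} also holds with coefficients in $\La_1$.

\begin{lemma}\label{lem-equiv}
For $j=0,1$ and $n\ge1$, the inclusion $(X_j,\Si_j^+)\subset(E,W^+)$ induces a homotopy equivalence of singular chain complexes with coefficients in $\La_n$.
\end{lemma}

\begin{proof}
The inclusion $L_j\subset Z$ is a homotopy equivalence, so by \eqref{eq-thom} the mapping cone is acyclic over $\La_1$. Being free and bounded below, it is contractible over $\La_1$. It is therefore acyclic with coefficients in each $J^k/J^{k+1}$. By induction it is acyclic, and hence contractible, over $\La_n$.
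\end{proof}

\subsection{The complex of a diagram}
Let $C(D)$ be the complex $C_2\to C_1$ in which both modules are free on the short arcs and the boundary has matrix $1-T$. Modulo $J$, the relations \eqref{eq-rel} just describe parallel transport along the strands. Thus $C(D)\otimes\La_1$ is the cellular chain complex of $L$ with coefficients in $\La_1$, shifted by one degree. There is one vertex on each short arc, with coefficients trivialized from the left. Each edge is indexed by its terminal vertex and is trivialized there.

\begin{lemma}\label{lem-cells}
The chain complex of $(X,\Si^+)$ with coefficients in $\La$ is homotopy equivalent to $C(D)$. In particular, $A_D\cong H_1(X,\Si^+;\La)$. Moreover:
\begin{enumerate}
\item The class of a $1$-cycle is the sum of terms $\pm we$, one for each passage beneath a short arc $e$. Here $w$ is the coefficient on the left of $e$, and the sign is positive for passages from left to right.
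\item Over $\La_1$, the resulting isomorphism $H_k(X,\Si^+)\cong H_{k-1}(L)$ is \eqref{eq-thom}, up to a sign depending only on $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of points of $X$ lying vertically beneath $L$ consists of faces and vertical edges. There is one face under each short arc, and one edge under each marked point. At each crossing there is a lower edge under both strands and an upper edge between them. The complement of this set deformation retracts upward onto $\Si^+$. Up to homotopy, restoring the faces and then the edges attaches a $1$-cell transverse to each face and a $2$-cell transverse to each edge. A cycle in general position is represented by its intersections with the faces or edges. This gives a two-term complex satisfying (1).

Near a crossing, compare the two horizontal paths from the region to the left of both strands to the region to the right of both. Around the upper and lower edges they give
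\[
b_\ell=x_ib_r\qquad\text{and}\qquad a_\ell+y_ib_r=b_\ell+y_ja_r,
\]
respectively. A change of basis among the $2$-cells at the crossing turns these into \eqref{eq-rel}, and then into two rows of $1-T$. The $2$-cell at a marked point gives the corresponding row directly.

For (2), the isomorphism \eqref{eq-thom} matches a point of a short arc $e$ with a meridian, which passes once beneath $e$. It matches a $1$-cycle on $K_j$ with the torus around $K_j$, carrying the same coefficients. This torus meets the edge under each marked point of $K_j$ once, and it misses the edges under the other marked points. A cellular $1$-cycle on $L$ is determined by its coefficients at the marked points, so (2) follows.
\end{proof}

\subsection{Comparison of determinants}

\begin{proposition}\label{prop-nec}
If $D_0$ and $D_1$ are diagrams of $I$-equivalent links, then $f\De^0_{D_0}=g\De^0_{D_1}$ for some $f,g\in S$.
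\end{proposition}

\begin{proof}
Write $\De_j=\De^0_{D_j}$. Add marked points until corresponding components have the same number of short arcs. Choose an orientation-preserving cellular homeomorphism $L_0\to L_1$ matching the components, and use it to identify the short arcs. It is homotopic in $Z$ to the inclusion of $L_0$. Transporting coefficients along the homotopy gives an isomorphism
\[
G\colon C(D_0)\otimes\La_1\to C(D_1)\otimes\La_1 .
\]
Since each edge is trivialized at its terminal vertex, $G_1$ and $G_2$ are the same diagonal matrix of monomials.

Fix $n$. Lemmas \ref{lem-equiv} and \ref{lem-cells} give a chain equivalence
\[
F\colon C(D_0)\otimes\La_n\to C(D_1)\otimes\La_n
\]
whose reduction $\bar F$ modulo $J$ induces the same map on homology as $G$. In particular, $G_1-\bar F_1$ takes values in the boundaries, so it equals $\partial\bar H$ for some homomorphism $\bar H$. Lift $\bar H$ to $\La_n$ and change $F$ by this chain homotopy. Now $\bar F_1=G_1$.

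The endomorphism $U=G_2^{-1}\bar F_2$ satisfies $\partial U=\partial$, and it is the identity on $\ker\partial$. Therefore $(U-1)^2=0$, and $\det U=1$ because $\La_1$ is a domain. So $\det F_1$ and $\det F_2$ reduce to the same monomial modulo $J$. They are units of $\La_n$ whose ratio is $1$ modulo $J$. Taking determinants in $\partial F_2=F_1\partial$ gives
\[
\De_1-\De_0\in J\De_0+J^n .
\]

Krull's theorem \cite[Theorem 10.17]{AM} says that for a finitely generated module $B$ over a Noetherian ring, each element of $\bigcap_nJ^nB$ is annihilated by an element of $1+J$. Apply it to $B=\La/J\De_0$. We get $g(\De_1-\De_0)=h\De_0$ with $g\in S$ and $h\in J$, and we take $f=g+h$.
\end{proof}

\begin{remark}\label{rem-inv}
Suppose in addition that $\De_1=\tau h\De_0\ne0$, where $\tau$ is a unit and $h\in S$. Then $f=g\tau h$, so $\tau\in S$. For diagrams of isotopic links, this applies with $h=1$, because $\De^0_D$ generates the zeroth Fitting ideal of $H_1(X,\Si^+;\La)$. Stabilization and orientation-preserving diffeomorphisms of $\Si$ do not change $T$. Hence $\De^0_L$ is well defined up to units in $S$.
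\end{remark}

\subsection{An equivariant linking number}
The next invariant is modeled on the $\eta$-function of Kojima and Yamasaki \cite{KY}. Let $K\subset\Si\times I$ be a knot with $\De=\De^0_K\ne0$, and put $A_K=H_1(X,\Si^+;\La)$. Let $\ga^\pm$ be the projection of $K$ to $\Si^\pm$. A closed curve on $\Si$ has self-intersection number zero, so both loops have trivial monodromy. Choosing lifts makes them cycles with coefficients in $\La$, determined up to monomials.

By Lemma \ref{lem-cells}, $H_2(X,\Si^+;\La)=0$ and $\De$ annihilates $A_K$. So there is a unique $z\in H_1(\Si^+;\La)$ that is homologous in $X$ to $\De\ga^-$. Let $\langle a,b\rangle=\sum_\tau(a\cdot\tau b)\tau$ be the equivariant intersection form of $\Si^+$, where $\tau$ runs over the monomials. Define
\[
\lambda_K=\langle z,\ga^+\rangle/\De\ \in\ \mathbb Q(s,t).
\]
This is well defined up to monomials, and $\De^0_K\lambda_K\in\La$.

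\begin{proposition}\label{prop-lambda}
If $K_0$ and $K_1$ are $I$-equivalent and $\De^0_{K_0}\ne0$, then $\lambda_{K_0}=\lambda_{K_1}$ up to a monomial. In particular, $\De^0_{K_1}\lambda_{K_0}\in\La$.
\end{proposition}

\begin{proof}
Write $\De_j,z_j,\ga_j^\pm$ for the data of $K_j$. Proposition \ref{prop-nec} shows that $\De_1\ne0$. The projection of $Z$ to $W^\pm$ is a homotopy from $\ga_0^\pm$ to $\ga_1^\pm$. Lift both homotopies, and use their ends as the lifts of these loops. Equivariant intersection with the lifted annulus in $W^+$ defines a class $\theta\in H^1(W^+;\La)$. With a suitable overall sign, it restricts to $\langle\,\cdot\,,\ga_j^+\rangle$ on $\Si_j^+$ for both $j$, since $\Si_0$ and $K_0$ both appear with reversed orientation in the boundary.

Let $\zeta=\De_1z_0-\De_0z_1\in H_1(W^+;\La)$. Then
\[
\theta(\zeta)=\De_0\De_1(\lambda_{K_0}-\lambda_{K_1}).
\]
The image of $\zeta$ in $H_1(E;\La)$ is $\De_0\De_1(\ga_0^--\ga_1^-)=0$. Thus $\zeta=\partial\eta$ for some $\eta\in H_2(E,W^+;\La)$. By Lemmas \ref{lem-equiv} and \ref{lem-cells}, $H_2(E,W^+;\La_n)$ is the kernel of a square matrix over $\La_n$ with determinant $\pm\De_0$. It is therefore annihilated by $\De_0$. Hence $\De_0\zeta$ vanishes in $H_1(W^+;\La_n)$, and $\De_0\theta(\zeta)\in J^n$. Since $\bigcap_nJ^n=0$, we conclude that $\theta(\zeta)=0$.
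\end{proof}

Let $K^*$ be the reflection of $K$ in $\Si\times\frac12$, obtained by switching all crossings. For $p\in\La$, put $p^*(s,t)=p(t,s)$.

\begin{lemma}\label{lem-pole}
Let $p$ be an inessential irreducible factor of $\De^0_K\ne0$. Suppose that $\ga^-$ generates the localization of $A_K$ at $p$, and that the corresponding loop for $K^*$ generates the localization of $A_{K^*}$ at $p^*$. Then the order of the pole of $\lambda_K$ at $p$ equals the multiplicity of $p$ in $\De^0_K$.
\end{lemma}

\begin{proof}
We must show that $p$ does not divide $\langle z,\ga^+\rangle$. Let $R=\La_{(p)}$ and $\FF=R/pR$. The module $A_K\otimes R$ is cyclic, so it is isomorphic to $R/\De R$, with generator $\ga^-$. Choose a $2$-chain with boundary $\De\ga^--z$. Modulo $p$ it represents a class $\xi\in H_2(X,\Si^+;\FF)$ with $\partial\xi=-z$. The Bockstein homomorphism to $A_K\otimes R$ sends $\xi$ to $(\De/p)\ga^-\ne0$. So $\xi\ne0$.

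Replace $X$ by the compact exterior of $K$. Its boundary torus around $K$ is acyclic over $\FF$, since the meridian acts by $y/x\ne1$. Poincar\'e--Lefschetz duality therefore gives a nonsingular intersection pairing
\[
H_2(X,\Si^+;\FF)\times H_1(X,\Si^-;\FF^\vee)\to\FF,
\]
where $\FF^\vee$ is the system with inverse monodromy. Reflection exchanges $\Si^+$ with $\Si^-$, $\ga^+$ with $\ga^-$, and $x$ with $y$. Together with inversion, this exchanges $s$ and $t$. The hypothesis on $K^*$ thus implies that $\ga^+$ spans $H_1(X,\Si^-;\FF^\vee)$. Hence $\xi$ pairs nontrivially with $\ga^+$. Since $\ga^+$ lies in $\Si^+$, the value of the pairing is $\pm\langle z,\ga^+\rangle$ modulo $p$.
\end{proof}

\section{Bands and bridges} \label{S4}

\subsection{Adding a factor}
The following construction is a virtual version of Terasaka's \cite{Te}. The new feature is that a band can pass under a circle without ever passing over it. This is why $f$ appears without its conjugate.

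\begin{proposition}\label{prop-add}
For every virtual link $L$ and every $f\in S$, there is a link $L'$ concordant to $L$ with $\De^0_{L'}=f\De^0_L$.
\end{proposition}

\begin{proof}
Take a diagram $D$ of $L$, choose a short arc $e_j$ on each component, and add disjoint trivial circles $U_1,\dots,U_\mu$. For each $i$, push a thin finger out of the left side of $e_i$ and join its tip to $U_i$ by an oriented saddle. The finger may pass over or under any $e_j$, and under any $U_j$, in either direction. All its other crossings are virtual. Using virtual crossings, we can realize any prescribed sequence of such passages and reach $U_i$ from the correct side. Pushing the fingers requires only generalized Reidemeister moves, so the resulting diagram $D'$ represents a link $L'$ concordant to $L$.

We compute $A_{D'}$. The $i$-th finger has become a band whose interior lies to the right of both of its sides. A strand crossing this band has one inner short arc between two outer ones. If the strand passes over the band, the first relation in \eqref{eq-rel} shows that the outer arcs are equal, say to $w$, and that the inner arc is $x_i^{-1}w$. In particular, all outer arcs of $U_j$ equal a single element $u_j$.

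Let $d_0,\dots,d_q$ and $d_0',\dots,d_q'$ be the short arcs on the two sides of the $i$-th band, listed from foot to tip. Thus $d_q=d_q'=u_i$. At the $k$-th passage we have $d_{k-1}=\psi_k(d_k)$ and $d_{k-1}'=\psi_k(d_k')$ for one and the same affine map $\psi_k$. If the band crosses a strand of the $j$-th component from left to right, then
\[
\psi_k(d)=x_jd\quad\text{(band over)},\qquad \psi_k(d)=y_jd+\kappa_iw\quad\text{(band under)},
\]
where $w$ is the outer arc of that strand. Crossing from right to left gives the inverse map. By descending induction, $d_k=d_k'$ for all $k$. The second relation in \eqref{eq-rel} now shows that the outer arcs of a strand passing under the band are also equal. So all outer pieces of $e_j$ are equal, and we again call them $e_j$.

After these identifications, the new relations only define the inner arcs and the $d_k$, apart from one relation for each band:
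\[
e_i=\psi_1\cdots\psi_q(u_i).
\]
Hence $A_{D'}$ is presented by adding the generators $u_i$ and these $\mu$ relations to the presentation of $A_D$. The presentation matrix is block triangular.

To find the new diagonal block, set all $e_j=0$. The maps available for the $i$-th band become
\[
d\mapsto x_jd,\qquad d\mapsto y_jd,\qquad d\mapsto y_jd+\kappa_iu_j
\]
and their inverses. The group they generate contains translation by $\kappa_iu_j$. By conjugation and composition, it contains translation by every element of $\kappa_i\sum_j\La u_j$. Write $f=1+\sum_j\kappa_jh_j$, and choose the $i$-th band to give translation by $\kappa_i\sum_jh_ju_j$. The new block is then $(\delta_{ij}+\kappa_ih_j)$, which has determinant $f$.

Comparing Fitting ideals gives $\De^0_{D'}=\tau f\De^0_D$ for a unit $\tau$. By Remark \ref{rem-inv}, we may take $\tau\in S$.
\end{proof}

\subsection{Knots with one bridge}
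Let $\mathcal X$ be a finite set whose elements $c$ carry a sign $\ep_c$ and a label $(k_c,m_c)\in\ZZ^2$. We define two directed graphs with vertex set $\ZZ$ and edge set $\mathcal X$. In the \emph{over graph}, a positive $c$ runs from $k_c$ to $k_c+1$. In the \emph{under graph}, a positive $c$ runs from $m_c+1$ to $m_c$. Negative elements run in the opposite directions.

Suppose that in each graph we have chosen an Euler circuit based at $0$, that is, a closed walk using every edge once. List the elements of $\mathcal X$ as overcrossings in the order of the over circuit, and then as undercrossings in the order of the under circuit. With the signs $\ep_c$, this is the Gauss code of a virtual knot $K$. The knot $K^*$ arises in the same way from the signs $-\ep_c$ and labels $(m_c,k_c)$, with the two circuits interchanged. Put
\[
v_c=\ep_c\,x^{-k_c}y^{m_c},\qquad w_c=\ep_c\,y^{k_c-m_c},
\]
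and write $c'\prec c$ if $c'$ precedes $c$ in the under circuit.

\begin{lemma}\label{lem-bridge}
We have $\De^0_K=\kappa\sum_cv_c$. The module $A_K$ is generated by the first short arc $e$, and a suitable lift of $\ga^-$ represents $\Gamma e$, where
\[
\Gamma=\Gamma_0+\kappa\sum_{c'\prec c}v_{c'}w_c
\]
and $\Gamma_0\in\La$ depends on $\mathcal X$ but not on the circuits.
\end{lemma}

\begin{proof}
Place the marked point just before the first overcrossing. The circuits assign an integer level to each short arc, so that $b_\ell,b_r,a_\ell,a_r$ at $c$ have levels $k_c,k_c+1,m_c,m_c+1$. By \eqref{eq-rel}, a short arc of level $k$ in the first half of the code equals $x^{-k}e$. For a short arc $a$ of level $m$ in the second half, put $\hat a=y^ma$. The second relation in \eqref{eq-rel} becomes
\[
\hat a_\ell=\hat a_r+\kappa\,x^{-k_c}y^{m_c}e .
\]
So $\hat a$ starts at $e$ and increases by $\kappa v_ce$ at the crossing $c$. Every short arc other than $e$ is expressed in terms of earlier ones. Eliminating them reduces $1-T$ to the $1\times1$ matrix $-\kappa\sum_cv_c$, without changing the determinant. This proves the first two claims.

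Push $\ga^-$ slightly to the left of the diagram, and lift it so that its coefficient is $y^n$ beside each short arc of level $n$. Beside the overstrand of $c$ it passes beneath $a_\ell$, going from left to right exactly when $c$ is positive. Beside the understrand it passes beneath $b_\ell$, going from left to right exactly when $c$ is negative. By Lemma \ref{lem-cells}, its class is
\[
\sum_c\ep_c\big(y^{k_c}a_\ell(c)-y^{m_c}b_\ell(c)\big)=\sum_c\big(w_c\,\hat a_\ell(c)-v_ce\big).
\]
For negative $c$ we have $\hat a_\ell(c)=(1+\kappa\sum_{c'\prec c}v_{c'})e$. For positive $c$ there is an additional term $\kappa v_ce$. The formula for $\Gamma$ follows.
\end{proof}

Thus we can vary $\Gamma$ without affecting $\De^0_K$, and we can do so independently for $K$ and $K^*$.

\begin{proposition}\label{prop-rigid}
Let $P$ be a nonzero multiple of $(1-s)(1-t)(1-st)$. There is a knot $K$ with $\De^0_K=P$ that satisfies the hypotheses of Lemma \ref{lem-pole} at every inessential irreducible factor of $P$.
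\end{proposition}

\begin{proof}
Write $P/\kappa$ as a sum of terms $\pm x^{-k}y^m$, and let $\mathcal X$ have an element with sign $\pm$ and label $(k,m)$ for each term. The polynomial $P/\kappa$ vanishes at $y=1$ and at $x=1$. So in both graphs, consecutive integers are joined by equally many edges in each direction.

Choose $n\ge1$ at least as large as the number of inessential irreducible factors of $P$. Choose $q\ge2$ so that all labels lie in $[-q,q]^2$. For each label in this square, add $n$ positive and $n$ negative elements to $\mathcal X$. This preserves the balance just described and the sum $\sum_cv_c$. The edges of each graph now form a connected subgraph containing $0$. Hence Euler circuits exist, and every choice of them gives $\De^0_K=P$.

In the under graph, let $\alpha$ denote a loop at $0$ consisting of a negative edge labeled $(0,0)$ followed by a positive edge labeled $(1,0)$. Let $\beta$ consist of a negative edge labeled $(1,0)$ followed by a positive edge labeled $(2,0)$. Set aside $n$ copies of $\alpha$ and one of $\beta$, with no edges in common. The remaining edges are still balanced and connected, so they have an Euler circuit $\omega$ based at $0$. Consider the $n+1$ circuits
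\[
\alpha^i\beta\,\alpha^{n-i}\omega,\qquad 0\le i\le n .
\]
Summing $v_c$ and $w_c$ over the two loops gives
\[
v(\alpha)=x^{-1}-1,\quad w(\alpha)=y-1,\quad v(\beta)=x^{-1}v(\alpha),\quad w(\beta)=y\,w(\alpha).
\]
By Lemma \ref{lem-bridge}, increasing $i$ by one changes $\Gamma$ by
\[
\rho=\kappa\big(v(\alpha)w(\beta)-v(\beta)w(\alpha)\big)=\kappa\,(x^{-1}-1)(y-1)(y-x^{-1}).
\]

An inessential irreducible $p$ takes the value $\pm1$ at $x=y=1$. The four displayed factors of $\rho$ are irreducible and vanish there. So $p$ divides no nonzero integer multiple of $\rho$, and it divides $\Gamma$ for at most one value of $i$. We can therefore choose the under circuit so that no inessential factor $p$ of $P$ divides $\Gamma$. Then $\ga^-$ generates $A_K$ at each such $p$, whatever the over circuit may be.

Now apply the same argument to the signs $-\ep_c$, the labels $(m_c,k_c)$, and the inessential elements $p^*$. It selects an under circuit for $K^*$, which we use as the over circuit for $K$.
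\end{proof}

\subsection{Main result} \label{sub-main}
Recall that $S$ consists of the Laurent polynomials that become $1$ when every $s_it_i$ is set equal to $1$.

\begin{theorem}\label{thm-main}
For $\mu$-component virtual links $L_0$ and $L_1$, the following are equivalent.
\begin{enumerate}
\item There are $f,g\in S$ with $f\De^0_{L_0}=g\De^0_{L_1}$.
\item $L_0$ and $L_1$ are concordant to links $L_0'$ and $L_1'$, respectively, with $\De^0_{L_0'}=\De^0_{L_1'}$.
\item $L_0$ and $L_1$ are $I$-equivalent to links $L_0'$ and $L_1'$, respectively, with $\De^0_{L_0'}=\De^0_{L_1'}$.
\end{enumerate}
In particular, (1) holds whenever $L_0$ and $L_1$ are concordant or $I$-equivalent.
\end{theorem}

\begin{theorem}\label{thm-rigid}
For every multiple $P$ of $(1-s)(1-t)(1-st)$, there is a virtual knot $K$ such that
\[
\{\De^0_{K'}\mid K'\text{ is concordant to }K\}=\{fP\mid f\in S\}.
\]
The same set is obtained if concordance is replaced by $I$-equivalence.
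\end{theorem}

\begin{corollary}\label{cor-pairs}
Two Laurent polynomials $P,Q$ are the generalized Alexander polynomials of a pair of concordant virtual knots if and only if both are multiples of $(1-s)(1-t)(1-st)$ and $fP=gQ$ for some $f,g\in S$.
\end{corollary}

\begin{corollary}\label{cor-ac}
If a virtual link $L$ is $I$-equivalent to an almost classical link, then $\De^0_L(s,t_1,\dots,t_\mu)=0$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Proposition \ref{prop-add} shows that (1) implies (2). Clearly (2) implies (3). Two applications of Proposition \ref{prop-nec} show that (3) implies (1).
\end{proof}

The same proof works after the variables $s_i$, or both the $s_i$ and the $t_i$, have been identified. Indeed, $S$ maps onto the corresponding subset of the quotient ring. So Theorem \ref{thm-main} also holds for the usual two-variable polynomial of links.

\begin{proof}[Proof of Theorem \ref{thm-rigid}]
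If $P=0$, take the unknot and apply Proposition \ref{prop-nec}. Otherwise take the knot $K$ of Proposition \ref{prop-rigid}. By Proposition \ref{prop-add}, every product $fP$ with $f\in S$ occurs in its concordance class.

Conversely, suppose $K'$ is $I$-equivalent to $K$. By Proposition \ref{prop-nec}, $fP=g\De^0_{K'}$ for some $f,g\in S$. An irreducible factor of $P$ that is not inessential therefore has the same multiplicity in $\De^0_{K'}$. An inessential factor has at least the same multiplicity in $\De^0_{K'}$, by Lemma \ref{lem-pole} and Proposition \ref{prop-lambda}. Hence $\De^0_{K'}=hP$ for some $h\in\La$. Since $f=gh$, we have $h\in S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pairs}]
The conditions are necessary by Theorem \ref{thm-main} and the divisibility theorem of \cite{SW03} quoted in \S\ref{S1}. If they hold, then $P$ and $Q$ have a common essential part, which is again a multiple of $(1-s)(1-t)(1-st)$. Apply Theorem \ref{thm-rigid} to it.
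\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ac}]
Set all $x_i=x$. Elements of $S$ remain nonzero, so by Theorem \ref{thm-main} we may assume that $L\subset\Si\times I$ is homologically trivial. This case is due to Silver and Williams \cite{SW06}, and in our conventions it can be checked as follows. Number the regions of the diagram so that the number increases by one from left to right across each arc. To a short arc of $K_i$ whose left region has number $n$, assign $x^{-n}(x-y_i)$. This is a nonzero solution of \eqref{eq-rel}, so $\det(1-T)=0$.
\end{proof}

\subsection{Applications} \label{sub-app}
By Theorem \ref{thm-main}, the essential part $\ess(\De^0_L)$ is a concordance invariant. It is universal: every concordance invariant that is a function of $\De^0_L$ is a function of $\ess(\De^0_L)$. In particular, every such invariant is unchanged by $I$-equivalence.

For a knot with nonzero polynomial, write $\De^0_K=(1-st)^rQ(s,t)$ with $r$ maximal. Then $r$ and the nonzero Laurent polynomial $Q(t^{-1},t)$ are concordance invariants, with no indeterminacy. When $r=1$, Mellor's formula \cite[Theorem 1]{Me} identifies $-Q(t^{-1},t)$ with the writhe polynomial. When $r>1$ the writhe polynomial is zero, and $Q(t^{-1},t)$ takes its place.

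\begin{example}
Up to units, \cite[Table 1]{BC} lists the following values.
\[
\begin{array}{c|c}
K&\De^0_K\\ \hline
4.12&(1-t)(1-s)(t-s)(1-st)^2\\
5.93&(1-t)(1-s)(1-st)^3\\
5.344&(1-s^2)(1-t)^2(1-st)^2\\
5.2430&(1-t^2)(1-s^2)(1-st)^3
\end{array}
\]
All four knots have writhe polynomial zero, and the main theorem of \cite{BC} shows that none is slice. None of the factors above is inessential. So Theorem \ref{thm-main} shows that no two of the knots are concordant, or even $I$-equivalent. Together with Proposition \ref{prop-add}, it also shows that the polynomials in each of the four concordance classes are exactly the products $f\De^0_K$ with $f\in S$.
\end{example}

\subsection{Concluding remarks} \label{sub-conc}
Corollary \ref{cor-pairs} settles which pairs of polynomials belong to concordant knots. We have not determined the set of polynomials in every individual concordance class. That set equals $S\cdot\De^0_K$ if $\De^0_K$ has no inessential factor, and more generally if Lemma \ref{lem-pole} applies to each such factor. Theorem \ref{thm-rigid} shows that it is not determined by $\De^0_K$ in general.

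We do not know whether this set always has the form $S\cdot P$. Equivalently, does every concordance class contain a knot whose polynomial divides all the others in the class? We also do not have a version of Theorem \ref{thm-rigid} for links. The projections of the components of a link can have nontrivial monodromy, so a substitute for $\lambda_K$ would be needed.

\end{document}
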